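\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\cellcx}{\mathbf{CellCx}}
\newcommand{\lmap}{\mathbf{L}\text{-}\mathbf{Map}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\cosk}{cosk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{When Left Maps Are Cell Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Athorne proved that the coalgebras of the algebraic weak factorisation system
generated by the sphere inclusions are the relative cell complexes. We consider
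an arbitrary set $\J$ of maps, in $\Top$ or in a locally presentable category,
and show that a coalgebra structure is the same thing as a set of cells with a
certain unique lifting property. From this we obtain a necessary and sufficient
condition for Athorne's conclusion to hold for $\J$ and for all larger sets
generating the same weak factorisation system. The condition is met whenever
relative cell complexes are regular monomorphisms, and also by the non-monic
generators for strict and weak $n$-categories. Some condition is needed: the
conclusion fails for a single injection between finite spaces.
\end{abstract}

\section{Introduction}

This paper asks how far a theorem of Athorne extends. Garner's small object
argument \cite{Understanding} turns a set of maps $\J$ into an \emph{algebraic
weak factorisation system}, or awfs, in the sense of Grandis and Tholen
\cite{GT}. Its left maps are the coalgebras for a comonad, and every way of
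building a map by attaching cells gives that map a coalgebra structure. Garner
conjectured, and Athorne proved \cite{Athorne}, that for the sphere inclusions
in $\Top$ there are no other coalgebras. Let us call $\J$ \emph{cellular} when
the same is true of $\J$. We will describe the coalgebras for every set $\J$,
show that not every set is cellular, and characterise the sets which are
cellular and remain so whenever further cofibrations are added to them.

The strongest earlier result known to us is in Athorne's thesis
\cite[Theorem~3.5.1]{Thesis}. It identifies coalgebras with cell complexes under
sufficient conditions which are phrased in terms of an auxiliary nerve functor,
and which confine cell complexes to a special class of monomorphisms. Without
such conditions less was known. Garner described the coalgebras for the one-step
comonad as retract equalisers of pushouts of coproducts of generators
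\cite[Proposition~47]{Cofib}. Cavallo and Sattler \cite{CS} build left maps from
the generators by operations that include retracts, and they point out that this
does not characterise the coalgebras. Both \cite{Thesis} and \cite{CS} allow a
small category of generators. We treat only sets, for a reason given in
Section~\ref{sec:final}.

Our first theorem needs no hypothesis on $\J$. Call a set of cells in $Y$ a
\emph{basis} for $f\from X\to Y$ if every lifting problem between $f$ and an
algebra has exactly one solution which uses the chosen fillers on those cells.
We prove that coalgebra structures correspond bijectively to bases, once we
discard the cells whose fillers are unique anyway. The name, and the idea of
recovering generators as the elements on which the structure map is trivial,
come from the study of coalgebras on categories of algebras by Barr \cite{Barr}
and Jacobs \cite{Jacobs}.

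It remains to ask whether the cells of a basis can be attached one after
another. There are two obstructions. An epimorphic cofibration always has the
empty basis, but need not be a cell complex. And a basis can be circular: the
boundary of a cell may be determined by $X$, but come into existence only when
the cell itself is attached. The main result, Theorem~\ref{thm:main}, turns
these two obstructions into a necessary and sufficient condition.

It follows that $\J$ is cellular whenever its cell complexes are regular
monomorphisms. This covers every set of embeddings in $\Top$, every set of
monomorphisms in a Grothendieck topos or a Grothendieck abelian category, and
every set of split monomorphisms. The theorem also applies to generators which
are not monic, the case singled out at the end of \cite{Athorne} as the main
difficulty. We settle the examples proposed there, by proving that the usual
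generators are cellular for the algebras of any $n$-globular operad. For
infinite-dimensional categories there is related work on maps out of the initial
object: cofibrant objects are free on computads \cite{Metayer,Markakis}, and the
cofibrant replacement comonad arises from computads \cite{Homo,Markakis}. Our
result allows any domain and any $n$.

\paragraph{The approach.}
We never look inside the transfinite construction of the awfs. Instead we use
the fact that, for a set of generators, the fillers of an algebra can be altered
one at a time. This gives the description by bases in Section~\ref{sec:bases}.
In Section~\ref{sec:cellcx} we attach as many cells of a basis as we can, and in
Section~\ref{sec:core} we study what is left over, using a subobject that we
call the core. Section~\ref{sec:higher} computes cores for higher categories,
and Section~\ref{sec:counter} gives three sets which are not cellular. The main
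theorem and its corollaries are in Section~\ref{sec:result}.

\section{Background}\label{sec:background}

Throughout, $\C$ is either a locally presentable category or $\Top$, and $\J$ is
a set of maps $j\from A_j\to B_j$ in $\C$. We use the axiom of choice. A
\emph{fibration} is a map with the right lifting property against $\J$, and a
\emph{cofibration} is a map with the left lifting property against fibrations.

A \emph{presentation} of $f\from X\to Y$ exhibits $f$, up to isomorphism, as the
composite of a continuous chain $(Z_\alpha)_{\alpha\le\lambda}$ in which each
$Z_\alpha\to Z_{\alpha+1}$ is a specified pushout of some $j_\alpha\in\J$. We
write $\chi_\alpha\from B_{j_\alpha}\to Y$ for the characteristic maps. A map
that has a presentation is a \emph{cell complex}; we omit the word `relative'.

Quillen's small object argument applies to any set of maps in $\C$ or in a slice
$\C/Y$. For $\Top$ this is due to Ad\'amek, Herrlich, Rosick\'y and Tholen
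\cite{AHRT}, and the reason is as follows. Run the construction through all the
ordinals. For fixed $\alpha$ the image of $Z_\alpha$ in $Z_\beta$, with its
subspace topology, is constant from some $\beta(\alpha)$ onwards. Stop at a
limit ordinal which is closed under $\alpha\mapsto\beta(\alpha)$ and whose
cofinality exceeds the cardinality of every $A_j$. Then each map from an $A_j$
to that stage lifts to an earlier one. In particular, in any $\C$, every
cofibration $Z\to Y$ is a retract under $Z$ of a cell complex.

Now we recall what we need about the awfs $(L,R)$ generated by $\J$; see
\cite{Understanding,AlgModel,BG}. It factors $f\from X\to Y$ as
$Lf\from X\to Mf$ followed by $Rf\from Mf\to Y$. A \emph{filler function} on
$g\from W\to V$ chooses a diagonal $\phi(j,a,b)\from B_j\to W$ for each
$j\in\J$, $a\from A_j\to W$ and $b\from B_j\to V$ with $ga=bj$. The $R$-algebras
are the maps equipped with a filler function. We write $\theta_f$ for the filler
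function of the free algebra $Rf$. Freeness says that for an algebra $(g,\phi)$
and a square $(u,v)\from f\to g$ there is a unique $h\from Mf\to W$ with
\begin{equation}\label{eq:free}
h\circ Lf=u,\qquad gh=v\circ Rf,\qquad h\,\theta_f(j,a,b)=\phi(j,ha,vb).
\end{equation}
For a square $(x,y)\from f\to f'$, the induced map $M(x,y)\from Mf\to Mf'$
satisfies
\begin{equation}\label{eq:M}
M(x,y)\,\theta_f(j,a,b)=\theta_{f'}(j,M(x,y)a,yb).
\end{equation}
The comultiplication $\delta_f\from Mf\to MLf$ is an algebra morphism from $Rf$
to the composite algebra $Rf\circ RLf$. Explicitly,
\begin{equation}\label{eq:delta}
\delta_f\circ Lf=LLf,\qquad RLf\circ\delta_f=1,\qquad
\delta_f\,\theta_f(j,a,b)=\theta_{Lf}\big(j,\delta_fa,\theta_f(j,a,b)\big).
\end{equation}
A \emph{coalgebra structure} on $f$ is a map $s\from Y\to Mf$ with
\[sf=Lf,\qquad Rf\circ s=1,\qquad \delta_fs=M(1,s)s,\]
and we then call $(f,s)$ a \emph{left map}. Its underlying map is a cofibration.
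A morphism $(f,s)\to(f',s')$ is a square $(x,y)$ with $s'y=M(x,y)s$. This
defines the category $\lmap$.

\section{Bases}\label{sec:bases}

Fix a map $f\from X\to Y$. Since algebras can be pulled back, it is enough to
consider lifting problems whose lower edge is the identity of $Y$.

\begin{defn}
A \emph{cell} of $Y$ is a pair $(j,b)$ with $j\in\J$ and $b\from B_j\to Y$. Its
\emph{boundary} is $bj$. A \emph{test} for $f$ is a triple $(g,\phi,u)$
consisting of a map $g\from W\to Y$, a filler function $\phi$ on $g$, and a map
$u\from X\to W$ with $gu=f$. A \emph{section} of the test is a map
$\ell\from Y\to W$ with $g\ell=1$ and $\ell f=u$. It \emph{respects} the cell
$(j,b)$ if
\[\ell b=\phi(j,\ell bj,b).\]
A set $G$ of cells is a \emph{basis} for $f$ if every test has exactly one
section which respects all the cells in $G$.
\end{defn}

We call $(Rf,\theta_f,Lf)$ the \emph{free test}. For any test $(g,\phi,u)$ we
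write $h_\phi\from Mf\to W$ for the map given by \eqref{eq:free} with $v=1$.

\begin{prop}\label{prop:induce}
Let $G$ be a basis for $f$. The section $s$ of the free test which respects $G$
is a coalgebra structure. We say that $G$ \emph{induces} $s$.
\end{prop}
\begin{proof}
Consider the test $(Rf\circ RLf,\phi,LLf)$, where
\[\phi(j,a,b)=\theta_{Lf}\big(j,a,\theta_f(j,RLf\circ a,b)\big).\]
Let $t$ be either $\delta_fs$ or $M(1,s)s$. In both cases $tf=LLf$ and
$RLf\circ t=s$, so $t$ is a section. For $(j,b)\in G$ we have
$sb=\theta_f(j,sbj,b)$. Hence \eqref{eq:delta} in the first case, and
\eqref{eq:M} in the second, gives
\[tb=\theta_{Lf}(j,tbj,sb)=\phi(j,tbj,b).\]
Both sections respect $G$, so they are equal.
\end{proof}

In the other direction, let $s$ be a coalgebra structure on $f$, and put
\[G_s=\{(j,b): sb=\theta_f(j,sbj,b)\}.\]
Every test has the section $h_\phi s$, which respects $G_s$ by \eqref{eq:free}.
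The next lemma says that this section takes no notice of the fillers over any
other cells. It is the one place where we use coassociativity.

\begin{lem}[Switching Lemma]\label{lem:switch}
Let $(g,\phi,u)$ and $(g,\phi',u)$ be tests such that
$\phi(j,a,b)=\phi'(j,a,b)$ whenever $(j,b)\in G_s$. Then
$h_\phi s=h_{\phi'}s$.
\end{lem}
\begin{proof}
For a cell $(j,\beta)$ of $Mf$, let $\phi_\beta$ denote $\phi'$ if
$\beta=s\circ Rf\circ\beta$, and $\phi$ otherwise. Give the projection
$Mf\times_YW\to Mf$ the filler function
\[\big(j,(\beta j,a),\beta\big)\longmapsto
\big(\beta,\phi_\beta(j,a,Rf\circ\beta)\big).\]
Apply \eqref{eq:free} to the square $((Lf,u),1)$ from $Lf$ to this projection,
and then project to $W$. We obtain $w\from MLf\to W$ with
\[w\circ LLf=u,\qquad gw=Rf\circ RLf,\qquad
w\,\theta_{Lf}(j,a,\beta)=\phi_\beta(j,wa,Rf\circ\beta).\]
Both $wM(1,s)$ and $w\delta_f$ are maps $Mf\to W$ under $X$ and over $Y$. By
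\eqref{eq:M},
\[wM(1,s)\,\theta_f(j,a,b)=w\,\theta_{Lf}(j,M(1,s)a,sb)=\phi'(j,wM(1,s)a,b),\]
so $wM(1,s)=h_{\phi'}$. By \eqref{eq:delta}, with $\beta=\theta_f(j,a,b)$,
\[w\delta_f\,\theta_f(j,a,b)=\phi_\beta(j,w\delta_fa,b).\]
If $\beta\ne sb$, then $\phi_\beta=\phi$. If $\beta=sb$, then $a=\beta j=sbj$,
so $(j,b)\in G_s$ and the two filler functions agree on this problem. In both
cases the right hand side is $\phi(j,w\delta_fa,b)$, so $w\delta_f=h_\phi$.
Therefore $h_\phi s=w\delta_fs=wM(1,s)s=h_{\phi'}s$.
\end{proof}

\begin{prop}\label{prop:Gs}
The set $G_s$ is a basis, and it induces $s$.
\end{prop}
\begin{proof}
Let $\ell$ be any section of $(g,\phi,u)$ which respects $G_s$. Define
$\phi'(j,a,b)$ to be $\ell b$ if $a=\ell bj$, and $\phi(j,a,b)$ otherwise. Then
$\phi$ and $\phi'$ agree over $G_s$. The map $\ell\circ Rf$ satisfies
\eqref{eq:free} for $\phi'$, because $Rf\circ a=bj$ implies
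\[\ell\circ Rf\circ\theta_f(j,a,b)=\ell b=\phi'(j,\ell\circ Rf\circ a,b).\]
So $\ell=\ell\circ Rf\circ s=h_{\phi'}s=h_\phi s$ by the Switching Lemma. Thus
$G_s$ is a basis. It induces $s$ since $s$ respects it.
\end{proof}

Two bases may induce the same structure, but only for the following reason.

\begin{defn}
A cell $(j,b)$ of $Y$ is \emph{forced} if, for every fibration $g\from W\to Y$
and every $\ell$ with $g\ell=1$, the only map $e$ with $ej=\ell bj$ and $ge=b$
is $\ell b$. A basis is \emph{reduced} if it contains no forced cell.
\end{defn}

For example, $(j,b)$ is forced if $j$ is an epimorphism. The definition does not
mention $f$, it depends on $\J$ only through the class of fibrations, and it
makes sense for any cofibration in place of $j$. Every section of every test
respects the forced cells. So they all lie in $G_s$, and adding them to a basis
or removing them from it gives a basis which induces the same structure.

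\begin{thm}\label{thm:basis}
Let $\J$ be any set of maps.
\begin{enumerate}[(a)]
\item Every coalgebra structure $s$ on $f$ is induced by exactly one reduced
basis, namely the set of unforced cells in $G_s$. Thus coalgebra structures on
$f$ are in bijection with reduced bases.
\item Let $(f,s)$ and $(f',s')$ have reduced bases $G$ and $G'$. A square
$(x,y)\from f\to f'$ is a morphism of left maps if and only if, for each
$(j,b)\in G$, the cell $(j,yb)$ is in $G'$ or is forced.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Existence follows from Proposition~\ref{prop:Gs}. For uniqueness let $G$
induce $s$, so that $G\subseteq G_s$. We must show that any
$(j,b)\in G_s\setminus G$ is forced. Take $g$, $\ell$ and $e$ as in the
definition. Choose a filler function on $g$ with $\phi(j,\ell bj,b)=e$ and with
$\phi(j',\ell b'j',b')=\ell b'$ for all $(j',b')\in G$. These requirements
concern distinct lifting problems, so they can all be met. Both $\ell$ and
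$h_\phi s$ are sections of $(g,\phi,\ell f)$ which respect $G$, so they are
equal. Hence $\ell$ respects $(j,b)$, which says that $e=\ell b$.

(b) The condition says that $y$ carries $G$ into $G_{s'}$. If $s'y=M(x,y)s$,
this follows from \eqref{eq:M}. Conversely, pull the algebra $Rf'$ back along
$y$, and make it a test for $f$ using the map $(f,Lf'\circ x)$. The section
$(1,s'y)$ respects $G$ by hypothesis, and the section $(1,M(x,y)s)$ respects $G$
by \eqref{eq:M}. So they are equal.
\end{proof}

From now on we write a left map as $(f,G)$, where $G$ is its reduced basis. We
will need two more facts about forced cells.

\begin{lem}\label{lem:forced}
\begin{enumerate}[(a)]
\item If $(j,b)$ is forced in $Y$, and $y\from Y\to Y'$ is any map, then
$(j,yb)$ is forced.
\item If $(k,b)$ is forced, where $k\from A\to B$ is a cell complex with
characteristic maps $\chi_\alpha$, then every $(j_\alpha,b\chi_\alpha)$ is
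forced.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Given $g$, $\ell$ and $e$ for $(j,yb)$, apply the definition to the pullback
of $g$ along $y$, the section $(1,\ell y)$ and the filler $(b,e)$.

(b) Given $g$, $\ell$ and $e$ for $(j_\alpha,b\chi_\alpha)$, the restriction of
$\ell b$ to $Z_\alpha$ combines with $e$ to give a map $Z_{\alpha+1}\to W$ over
$Y$. As $Z_{\alpha+1}\to B$ is a cofibration, this extends to $e'\from B\to W$
with $ge'=b$. Since $e'k=\ell bk$ we have $e'=\ell b$, and so
$e=\ell b\chi_\alpha$.
\end{proof}

\section{Cell complexes}\label{sec:cellcx}

The cells $(j_\alpha,\chi_\alpha)$ of a presentation of $f$ form a basis.
Indeed, respecting the cell numbered $\alpha$ prescribes exactly one extension
of a partial section from $Z_\alpha$ to $Z_{\alpha+1}$, so existence and
uniqueness follow by recursion. The induced coalgebra structure is the usual
one, obtained from the generators by pushout and composition, because the
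canonical liftings of that structure are computed by the same recursion.

\begin{defn}
The category $\cellcx$ has as objects the pairs $(f,G)$ such that $G$ is the set
of unforced cells of some presentation of $f$. A morphism $(f,G)\to(f',G')$ is a
square which takes each cell in $G$ to a cell in $G'$ or to a forced cell. By
Theorem~\ref{thm:basis} this is a full subcategory of $\lmap$. We say that $\J$
is \emph{cellular} if $\cellcx=\lmap$.
\end{defn}

So when $\J$ is cellular, every map with a coalgebra structure is a cell
complex, and the structure itself comes from a presentation.

\begin{rem}\label{rem:epi}
If $f$ is an epimorphic cofibration, every test has exactly one section. So $f$
has exactly one coalgebra structure, and its reduced basis is empty. By
Theorem~\ref{thm:basis}, all the cells in any presentation of $f$ are forced.
\end{rem}

Suppose that $f$ factors as $q\from X\to Z$ followed by $p\from Z\to Y$, and
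that $q$ has a presentation. Write $c_\alpha=(j_\alpha,p\chi_\alpha)$ for the
resulting cells of $Y$. If they are all forced, we call $q$ a \emph{forced
complex over $Y$}.

\begin{lem}[Cancellation Lemma]\label{lem:cancel}
In this situation:
\begin{enumerate}[(a)]
\item Suppose that $q$ is a forced complex over $Y$. If $(g,\phi,v)$ is a test
for $p$, every section $\ell$ of the test $(g,\phi,vq)$ for $f$ satisfies
$\ell p=v$. In particular, if $f$ is a cofibration then so is $p$.
\item Let $G$ be a basis for $f$ and let $H\subseteq G$. Suppose that each
member of $H$ equals $c_\alpha$ for exactly one $\alpha$, and that the remaining
$c_\alpha$ are forced. Then $G\setminus H$ is a basis for $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $H=\emptyset$ in case (a). Given a test $(g,\phi,v)$ for $p$, alter $\phi$
to a filler function $\phi'$ by putting
\[\phi'(j_\alpha,v\chi_\alpha j_\alpha,p\chi_\alpha)=v\chi_\alpha
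\qquad\text{whenever }c_\alpha\in H.\]
There is no conflict, since each member of $H$ occurs only once. We claim that a
section $\ell$ of the test $(g,\phi',vq)$ for $f$ respects $H$ if and only if
$\ell p=v$.

If $\ell p=v$, then $\ell$ respects $H$ by the definition of $\phi'$. For the
converse, we show by induction that $\ell p$ and $v$ agree on each stage
$Z_\alpha$. This is clear at zero and at limits. If they agree on $Z_\alpha$,
then $\ell p\chi_\alpha$ and $v\chi_\alpha$ solve the same lifting problem. They
are equal, either because $c_\alpha$ is forced or because $c_\alpha\in H$ and
$\ell$ respects it. So the two maps agree on $Z_{\alpha+1}$.

The claim proves (a), as a map is a cofibration exactly when all its tests have
sections. In case (b), $\phi$ and $\phi'$ agree over $G\setminus H$. So the
sections of $(g,\phi,v)$ which respect $G\setminus H$ are precisely the sections
of $(g,\phi',vq)$ which respect $G$, and there is exactly one of those.
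\end{proof}

\begin{defn}
A map $p\from Z\to Y$ is \emph{saturated} if every lifting problem $(j,a,b)$
against $p$ in which $(j,b)$ is forced has a solution. A left map $(p,G)$ is
\emph{stuck} if $p$ is saturated and no cell in $G$ has a boundary which factors
through $p$.
\end{defn}

The forced cells of $Y$ form a set of maps in $\C/Y$. By the small object
argument, every map into $Y$ factors as a forced complex over $Y$ followed by a
saturated map. Also, saturated maps lift in $\C/Y$ against forced complexes. We
will use this in the following form:
\begin{equation}\label{eq:retract}
\parbox{0.8\textwidth}{if a saturated map $p\from Z\to Y$ factors as a forced
complex $q\from Z\to Z'$ over $Y$ followed by $m\from Z'\to Y$, then there is
$t\from Z'\to Z$ with $tq=1$ and $pt=m$.}
\end{equation}

\begin{prop}\label{prop:stuck}
Every left map $(f,G)$ factors as $f=pq$, with $q$ and $H\subseteq G$ as in
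Lemma~\ref{lem:cancel}(b), in such a way that $(p,G\setminus H)$ is stuck. The
set $\J$ is cellular if and only if every stuck left map is invertible.
\end{prop}
\begin{proof}
Starting from $X$, repeat the following two steps, taking colimits at limit
ordinals. First attach forced cells until the map to $Y$ is saturated. Then, if
some cell of $G$ has not yet been used and its boundary factors through that
map, choose a factorisation and attach the cell along it. Each repetition uses a
new member of the set $G$, so eventually the second step is impossible. By the
Cancellation Lemma the unused cells form a basis for the remaining map $p$,
which is then stuck.

If $p$ is invertible then every boundary factors through it, so $G=H$ and
$(f,G)$ lies in $\cellcx$. Conversely, suppose that a stuck left map $(p,G)$
lies in $\cellcx$, and take a presentation whose unforced cells are those of
$G$. If it has a first unforced cell, then \eqref{eq:retract}, applied to the
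stage preceding that cell, shows that its boundary factors through $p$. This is
impossible. So $p$ is itself a forced complex, and \eqref{eq:retract} with $m=1$
provides an inverse.
\end{proof}

\section{The core}\label{sec:core}

To understand stuck maps, we consider the part of $Y$ on which sections are
determined by their values on $Z$.

\begin{defn}\label{defn:core}
Given $p\from Z\to Y$, factor the codiagonal $Y+_ZY\to Y$ as a cell complex
$[\ell_0,\ell_1]\from Y+_ZY\to W$ followed by a fibration $g\from W\to Y$. The
\emph{core} of $p$ is the equaliser $d\from D\to Y$ of $\ell_0$ and $\ell_1$.
The map $p$ always factors through $d$. We say that $p$ \emph{covers its core}
if $d$ also factors through $p$, and that $p$ \emph{is its own core} if
$Z\to D$ is invertible.
\end{defn}

\begin{lem}\label{lem:core}
\begin{enumerate}[(a)]
\item If $m_0$ and $m_1$ are sections of a fibration over $Y$, and $m_0p=m_1p$,
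then $m_0d=m_1d$. In particular the core does not depend on the chosen
factorisation.
\item If all cell complexes are monic, the core of $p$ is the equaliser of its
cokernel pair. In that case a cofibration covers its core if and only if it is
its own core, if and only if it is a regular monomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), lift the cofibration $[\ell_0,\ell_1]$ against the given fibration to
obtain a map $e$ with $e\ell_0=m_0$ and $e\ell_1=m_1$. For (b), note that
$[\ell_0,\ell_1]$ is monic, as are all cofibrations, and that a map is a regular
monomorphism exactly when it is the equaliser of its cokernel pair.
\end{proof}

Thus in the monic case the core is Isbell's \emph{dominion} \cite{Isbell}. The
next two propositions give the two directions of the main theorem.

\begin{prop}\label{prop:split}
If $(p,G)$ is stuck and $p$ covers its core, then $p$ is a split epimorphism.
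\end{prop}
\begin{proof}
Use the notation of Definition~\ref{defn:core}. For $(j,b)\in G$ the boundary
$bj$ does not factor through $p$, so it does not factor through $d$. That is,
$\ell_0bj\neq\ell_1bj$. We may therefore choose a filler function on $g$ with
\[\phi(j,\ell_0bj,b)=\ell_0b\quad\text{and}\quad\phi(j,\ell_1bj,b)=\ell_1b
\qquad\text{for all }(j,b)\in G.\]
Now $\ell_0$ and $\ell_1$ are sections of the test $(g,\phi,\ell_0p)$, and both
respect $G$. So they are equal and $d$ is invertible. As $d$ factors through
$p$, the result follows.
\end{proof}

\begin{prop}\label{prop:circular}
For every saturated cofibration $p\from Z\to Y$ there is a cell complex $k$ with
the following property: if $\J\cup\{k\}$ is cellular, then $p$ covers its core.
\end{prop}
\begin{proof}
Write $p=dz$, where $d\from D\to Y$ is the core. Choose a cell complex
$p'\from Z\to Y'$ and maps $i\from Y\to Y'$ and $r\from Y'\to Y$ with $ip=p'$
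and $ri=1$. Form the pushout $B=D+_ZY'$ of $z$ and $p'$, with coprojections
$k\from D\to B$ and $\iota\from Y'\to B$. Then $k$ is a cell complex, so
$\J'=\J\cup\{k\}$ has the same fibrations as $\J$. Let $b\from B\to Y'$ be the
map with $bk=i\circ d$ and $b\iota=1$.

We claim that the single cell $(k,b)$ is a basis for $p'$ with respect to $\J'$.
Let $(g,\phi,u)$ be a test. It has sections, since $p'$ is a cofibration. By
Lemma~\ref{lem:core}(a), applied to the pullback of $g$ along $i$, the map
$w=\ell\circ i\circ d$ is the same for all sections $\ell$; note that $wz=u$.
Put $e=\phi(k,w,b)$. A section $\ell$ respects $(k,b)$ exactly when $\ell b=e$,
and this implies $\ell=e\iota$. On the other hand $e\iota$ is a section, because
$ge\iota=b\iota=1$ and $e\iota p'=ekz=wz=u$. It satisfies $e\iota b=e$, because
$e\iota b\iota=e\iota$ and $e\iota bk=e\iota\circ i\circ d=w=ek$. This proves
the claim.

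If $\J'$ is cellular, it follows that $p'$ has a $\J'$-presentation in which
every cell is forced or equal to $(k,b)$. Let $m\from Z'\to Y'$ be the stage
preceding the first occurrence of $(k,b)$, or the identity of $Y'$ if there is
no occurrence. In either case $i\circ d=ma$ for some $a\from D\to Z'$. Replace
each copy of $k$ in the presentation of $Z\to Z'$ by its cells from $\J$. By
Lemma~\ref{lem:forced}, this exhibits $Z\to Z'$ as a forced complex over $Y$,
via $rm$. So \eqref{eq:retract} gives $t\from Z'\to Z$ with $pt=rm$, and then
$d=r\circ i\circ d=rma=pta$.
\end{proof}

\section{Higher categories}\label{sec:higher}

In this section we compute the cores of saturated cofibrations between higher
categories. We begin with a general reduction to single cells.

\begin{lem}\label{lem:lfp}
Suppose that $\C$ is locally finitely presentable and that every pushout of a
member of $\J$ is a regular monomorphism. Then every cofibration is a regular
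monomorphism.
\end{lem}
\begin{proof}
The property of being the equaliser of one's cokernel pair passes to retracts.
So take a presentation $(Z_\alpha)$ with $Z_0=X$, and put
$P_\alpha=Z_\alpha+_XZ_\alpha$. We show by induction that $X$ is the equaliser
of $Z_\alpha\rightrightarrows P_\alpha$. At limits this holds because filtered
colimits commute with pushouts and equalisers. At a successor,
$X\to Z_{\alpha+1}$ is monic. A map which equalises
$Z_{\alpha+1}\rightrightarrows P_{\alpha+1}$ also equalises the cokernel pair of
$Z_\alpha\to Z_{\alpha+1}$, so it factors through $Z_\alpha$. The map
$P_\alpha\to P_{\alpha+1}$ attaches two cells and is therefore monic. So the
factorisation equalises $Z_\alpha\rightrightarrows P_\alpha$, and factors
through $X$.
\end{proof}

Let $0\le n\le\omega$, and let $\C$ be the category of algebras and strict
morphisms for an $n$-globular operad \cite{Batanin,Leinster}. Examples include
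strict $n$-categories and the weak $n$-categories of Batanin and of Leinster.
The category $\C$ is locally finitely presentable. Each $m$-dimensional
operation $\rho$ has a pasting scheme $\hat\rho$, which is a finite globular set
with no cells above dimension $m$. An algebra $X$ assigns an $m$-cell to each
labelling $\hat\rho\to X$, compatibly with sources, targets, units and
substitution. We use two standard properties of pasting schemes.
\begin{enumerate}[(P1)]
\item For $m>0$, the scheme of the source of $\rho$ is a subobject of
$\hat\rho$. It contains all cells of dimension less than $m-1$, and every
$(m-1)$-cell of $\hat\rho$ is joined to one of its cells by a possibly empty
zigzag of $m$-cells. The same holds for the target.
\item The scheme of an operation obtained by substitution is covered by the
schemes of the operations that were substituted.
\end{enumerate}
Let $\I$ consist of the maps of free algebras induced by the boundary inclusions
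of the $k$-globes, for finite $k\le n$. The \emph{standard generators} $\J$ are
the members of $\I$ together with, when $n$ is finite, the map which identifies
a parallel pair of $n$-cells.

\begin{prop}\label{prop:globular}
Every $\I$-cofibration is a regular monomorphism.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:lfp} we need only consider the map $\iota\from X\to X[c]$
which freely adjoins a $k$-cell $c$ with a given boundary in $X$.

We construct an algebra $X^+$ containing $X$. In each dimension $m\ge k$ it has
a new cell $(\beta,\sigma)$ for each parallel pair $\beta$ of $(k-1)$-cells of
$X$ and each non-empty $\sigma\subseteq\{0,1\}$. (For $k=0$ there is just one,
empty, $\beta$.) When $m=k$ the boundary of this cell is $\beta$. When $m>k$ its
source and target are both the new $(m-1)$-cell $(\beta,\sigma)$. Call $\sigma$
the \emph{colour} of the cell, and give the cells of $X$ the empty colour.

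To evaluate an $m$-dimensional operation on a labelling in $X^+$, let $\sigma$
be the union of the colours of the labels. If $\sigma$ is empty, evaluate in
$X$. Otherwise $m\ge k$, and we return $(\beta,\sigma)$, where $\beta$ is found
by evaluating the $(k-1)$-dimensional source and target of the operation. These
involve only labels of dimension less than $k$, which lie in $X$. For $m\le k$
this rule is compatible with sources and targets by construction. For $m>k$ it
is compatible because, by (P1), restricting to the source or target does not
change the union of the colours. The unit law is immediate. The two sides of the
substitution law have the same colour by (P2). If that colour is empty, both are
computed in $X$. If not, both are determined by their $(k-1)$-dimensional
boundaries, which are computed in $X$. So $X^+$ is an algebra.

For $i=0,1$ let $h_i\from X[c]\to X^+$ extend the inclusion of $X$, sending $c$
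to the new $k$-cell with the same boundary and with colour $\{i\}$. The
existence of $h_0$ shows that $\iota$ is injective, and we identify $X$ with its
image. Let $Q\subseteq X[c]$ consist of $X$ together with those cells $y$, of
dimension at least $k$, whose $(k-1)$-dimensional boundary lies in $X$ and for
which $h_i(y)$ has colour $\{i\}$ for both $i$. By the description of $X^+$, the
set $Q$ is closed under sources, targets and operations. It contains $X$ and
$c$, so $Q=X[c]$. Hence $X$ is the equaliser of $h_0$ and $h_1$.
\end{proof}

\begin{prop}\label{prop:ncat}
For $1\le n\le\omega$ and the standard generators, every saturated cofibration
is its own core.
\end{prop}
\begin{proof}
For $n=\omega$ this follows from Proposition~\ref{prop:globular} and
Lemma~\ref{lem:core}(b). Let $n$ be finite, and let $\tau$ be the functor which
forgets the $n$-cells, with values in the algebras for the truncated operad. It
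has a right adjoint $\cosk$, which inserts one $n$-cell for each parallel pair
of $(n-1)$-cells. It sends each standard generator to an isomorphism or to a
member of the set $\I$ for the truncated operad. Therefore $\cosk$ sends
$\I$-fibrations to fibrations, and $\tau$ sends cofibrations to
$\I$-cofibrations.

Let $p\from Z\to Y$ be a saturated cofibration. By
Proposition~\ref{prop:globular} and Lemma~\ref{lem:core}(b), $\tau p$ is the
equaliser of two sections of an $\I$-fibration $g$. Pull $\cosk g$ back along
the unit $Y\to\cosk\tau Y$. The result is a fibration over $Y$ with two
sections. Their equaliser $E$ consists of the cells of $\tau Z$ and of those
$n$-cells of $Y$ whose source and target lie in $\tau Z$.

Fibrations are injective on parallel $n$-cells, so every $n$-cell of $Y$ is
forced. The last generator is an epimorphism, so every cell of that shape is
forced too. Since $p$ is saturated and $\tau p$ is injective, it follows that
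$Z\to E$ is bijective. By Lemma~\ref{lem:core}(a) the core lies between $Z$ and
$E$, so it is $Z$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

In each of the following examples there is a left map whose underlying map has
no presentation at all.

\begin{ex}\label{ex:top}
In $\Top$, let $f\from X\to Y$ be a bijection from the discrete two-point space
to the indiscrete one. Let $\J$ have as its only member the composite injection
$j\from X\to Y\to Y+1$. Then $f$ is a retract of $j$ and an epimorphism, so it
is a left map by Remark~\ref{rem:epi}. Each cell adds a point and identifies
none, so a surjective cell complex is a homeomorphism. Hence $f$ is not a cell
complex.
\end{ex}

When cofibrations are monic, at least the maps $Lf$ are cell complexes; see
\cite{AlgModel}. Cavallo and Sattler \cite[Section~1]{CS} remark that for a
general set of generators it is unclear how to decompose $Lf$ into cells. The
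next example shows that it can be impossible.

\begin{ex}\label{ex:graph}
Let $\C$ be the topos of directed multigraphs. Let $j_1$ be the inclusion of the
two endpoints into an edge, and let $j_2$ map two disjoint edges onto two
parallel edges. Let $f\from X\to1$, where $X$ has two vertices and no edges. In
any test $W\to1$ for $f$, the graph $W$ is non-empty, every vertex has a chosen
loop, and any two edges are parallel. So $W$ has one vertex, and exactly one map
$1\to W$ preserves fillers. This says that $Mf=1$, so $f=Lf$ is a cofree left
map.

Pushouts of $j_2$ are bijective on edges, so a presentation of $f$ would use
$j_1$ exactly once. But a pushout of $j_2$ onto a graph with at most one edge is
invertible. So the two vertices would never be identified, and $Lf$ is not a
cell complex.
\end{ex}

The last example isolates the second obstruction. It uses a constant operation
which is not a constant, a device familiar from the exceptional cases in
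\cite{Barr}.

\begin{ex}\label{ex:circular}
Let $\C$ be the two-sorted variety with one operation $c\from S\to T$ and the
equation $c(x)=c(x')$. Write $F(-;-)$ for the free algebra on generators of
sorts $S$ and $T$, and let $0$ be the empty algebra. Take the generators
\[j_1\from0\to F(x,x';\,),\qquad j_2\from F(\,;t)\to F(x;t).\]
Both $\{j_1\}$ and $\{j_1,j_2\}$ have as fibrations the maps which are
surjective on $S$. A cell complex $Z\to Z[I]$ freely adjoins a set $I$ of
elements of sort $S$. It is injective, and it adds an element of sort $T$ only
when $Z_S$ is empty and $I$ is not.

Here every epimorphic cofibration $Z\to Y$ is invertible. To see this, write $Y$
as a retract of $Z[I]$ under $Z$. The two inclusions $Z[I]\to Z[I+I]$ agree on
$Z$ and hence on $Y$, so $Y_S=Z_S$. The retraction then shows that $I$ is empty
if $Z_S$ is, so $Y_T=Z_T$.

Now let $f\from0\to Y=F(x;\,)$, and let $b\from F(x;t)\to Y$ fix $x$ and send
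$t$ to $c(x)$. The sections of a test $W\to Y$ correspond to the elements of
$W_S$, and they all agree on $c(x)$. So exactly one of them respects $(j_2,b)$,
and this cell is a basis for $f$. But a presentation of $f$ would have to begin
with $j_1$, which adds two elements of sort $S$. So $f$ is not a cell complex,
and $\{j_1,j_2\}$ is not cellular.

The smaller set $\{j_1\}$ is cellular. Its cells have initial boundary, so a
stuck left map has the empty basis. Its core is then the whole codomain, so it
is an epimorphism by Lemma~\ref{lem:core}(b), and hence invertible. Thus
cellularity can be destroyed by adding a redundant generator.
\end{ex}

\section{The main result}\label{sec:result}

We can now say exactly when $\J$ is cellular and cannot be spoiled in this way.

\begin{thm}\label{thm:main}
For a set $\J$ of maps in $\Top$ or in a locally presentable category, the
following are equivalent.
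\begin{enumerate}[(1)]
\item Every set of cofibrations which contains $\J$ is cellular.
\item $\J\cup\{k\}$ is cellular for every cell complex $k$.
\item Every epimorphic cofibration is a cell complex, and every saturated
cofibration covers its core.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). Assume (2). An epimorphic cofibration is a left map by
Remark~\ref{rem:epi}, and taking $k$ to be an identity shows that it is a cell
complex. The other half of (3) is Proposition~\ref{prop:circular}.

Assume (3). Adding cofibrations to $\J$ leaves the cofibrations and their cores
unchanged. It can only enlarge the class of cell complexes and shrink the class
of saturated maps. So (3) continues to hold, and it suffices to prove that $\J$
is cellular. Let $(p,G)$ be a stuck left map. By Proposition~\ref{prop:split},
$p$ is an epimorphism. Hence it is a cell complex, and by Remark~\ref{rem:epi}
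it is a forced complex. As it is also saturated, \eqref{eq:retract} shows that
it is invertible. So $\J$ is cellular by Proposition~\ref{prop:stuck}.
\end{proof}

For monic cell complexes the condition can be stated without mentioning forced
cells or cores.

\begin{cor}\label{cor:monic}
Suppose that all cell complexes are monic. Then the conditions of
Theorem~\ref{thm:main} hold if and only if every cofibration factors as an
epimorphic cell complex followed by a regular monomorphism.

In particular, if all cell complexes are regular monomorphisms then $\J$ is
cellular. In that case every left map $(f,G)$ has a presentation whose cells are
exactly the members of $G$, each occurring once.
\end{cor}
\begin{proof}
First we show that if $f=pq$ is a cofibration and $q\from X\to Z$ is a forced
complex over $Y$, then $q$ is an epimorphism. Factor $[p,p]\from Z+_XZ\to Y$ as
a monomorphism $[v_0,v_1]$ followed by a fibration, and choose a section $\ell$
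of the fibration with $\ell f=v_0q=v_1q$. Lemma~\ref{lem:cancel}(a) gives
$v_0=\ell p=v_1$. So the two coprojections into $Z+_XZ$ are equal, as required.

Assume (3), and factor a cofibration as a forced complex $q$ followed by a
saturated map $p$. Then $q$ is an epimorphism. The map $p$ is a cofibration by
Lemma~\ref{lem:cancel}(a), so it covers its core, and it is a regular
monomorphism by Lemma~\ref{lem:core}(b).

Conversely, let $p=me$ be a cofibration, with $e$ an epimorphic cell complex and
$m$ a regular monomorphism. If $p$ is an epimorphism then $m$ is invertible, so
$p$ is a cell complex. Suppose instead that $p$ is saturated. By
Remark~\ref{rem:epi} and Lemma~\ref{lem:forced}(a), $e$ is a forced complex over
the codomain of $p$. By \eqref{eq:retract} it has a retraction, so it is
invertible. Thus $p$ is a regular monomorphism and covers its core.

Finally, suppose that cell complexes are regular monomorphisms. Then so are
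their retracts, and the criterion is met. The presentation built in
Proposition~\ref{prop:stuck} uses each member of $G$ once. Each of its other
steps is an epimorphism by the first paragraph, so it is invertible and may be
omitted.
\end{proof}

\begin{cor}\label{cor:examples}
We have $\cellcx=\lmap$, so that every map with a coalgebra structure is a cell
complex, in each of the following cases.
\begin{enumerate}[(a)]
\item $\J$ is any set of subspace embeddings in $\Top$.
\item $\J$ is any set of monomorphisms in a Grothendieck topos or a Grothendieck
abelian category.
\item $\J$ is any set of split monomorphisms in $\C$; for instance, any set of
trivial cofibrations for a model structure in which all objects are fibrant.
\item $\J$ is the set of standard generators for the algebras of an
$n$-globular operad, where $1\le n\le\omega$.
\end{enumerate}
\end{cor}
\begin{proof}
In cases (a), (b) and (c) the named class consists of regular monomorphisms and
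is closed under pushout and transfinite composition, so
Corollary~\ref{cor:monic} applies. Closure is standard in case (b). In case (a)
it holds because the embeddings are the maps along which every map to the
Sierpi\'nski space or to the indiscrete two-point space extends. In case (c) a
retraction is constructed by recursion.

In case (d), saturated cofibrations are their own cores by
Proposition~\ref{prop:ncat}. Factor an epimorphic cofibration as a forced
complex followed by a saturated map $p$. By Lemma~\ref{lem:cancel}(a), $p$ is a
cofibration. So it is both a regular monomorphism and an epimorphism, and hence
invertible. This verifies condition (3).
\end{proof}

If $\J$ consists of non-surjective embeddings in $\Top$, there are no forced
cells. For if $(j,b)$ were forced in $Y$, the pushout of $j$ along $bj$ would be
an epimorphism, by the first paragraph of the proof of
Corollary~\ref{cor:monic} with $f=1_Y$. So the left maps are the maps with a
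specified set of cells coming from a presentation, and their morphisms are the
squares which take cells to cells. For the sphere inclusions this is the theorem
of \cite{Athorne}, where the cells are in addition sorted into strata.
Example~\ref{ex:top} shows that embeddings cannot be replaced by injections in
(a), and Example~\ref{ex:graph} shows that monomorphisms cannot be replaced by
arbitrary maps in (b).

\section{Further thoughts}\label{sec:final}

Theorem~\ref{thm:main} concerns a set of generators together with its
enlargements. For one set taken alone, its condition is sufficient but, by
Example~\ref{ex:circular}, not necessary. The exact criterion we have in that
case is Proposition~\ref{prop:stuck}, which is harder to check because it
mentions bases.

Our arguments alter fillers independently of one another. This uses excluded
middle, and it is not possible when $\J$ is a category and fillers have to be
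natural. The restriction to sets is a real one. In $\mathbf{Set}$, take the
cospan of inclusions $U\to T\leftarrow V$, where $U=\{0,1\}$, $V=\{1,2\}$ and
$T=U\cup V$, and regard these sets as maps out of $\emptyset$. For
$f\from\emptyset\to Y$ we have $Mf=Y^U+Y+Y^V$, the set of germs of functions
$T\to Y$ for the topology generated by $U$ and $V$. The comultiplication sends
the germ of $b$ at $t$ to the germ at $t$ of the function that lists the germs
of $b$. Since $\{1\}$ is open, the germ at $1$ is a coalgebra structure when $Y$
is a single point. But a non-empty colimit of a diagram in $\J$ has at least two
elements, so this left map is not a composite of pushouts of such colimits, even
though all of those are regular monomorphisms. Categories of generators
therefore need extra hypotheses, as they do in \cite{Thesis}. We do not know a
necessary and sufficient condition in that setting.

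\end{document}
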